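\documentclass[12pt]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\sD}{\mathsf D}
\newcommand{\sK}{\mathsf K}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\modl}{\text{--}\mathsf{mod}}
\newcommand{\comodl}{\text{--}\mathsf{comod}}
\newcommand{\contra}{\text{--}\mathsf{contra}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Cb}{Cob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\begin{document}

\title{A short proof of Koszul triality}
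\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
\medskip

\subsection{{}}
A Koszul duality theorem is usually proved by computing both
compositions of two adjoint functors. Take a curved DG-coalgebra
(CDG-coalgebra) $C$ and its cobar construction~$B$. One composition
gives the two-term resolution of a module over the free algebra~$B$.
The other gives the cobar resolution of a comodule, which is infinite
and carries three differentials.

The second computation can be skipped. A differential on a cofree
comodule $C\ot V$ is the same thing as a structure of CDG-module over
$B$ on the space~$V$. So the functor from modules to comodules reaches
every cofree CDG-comodule, and hence every object of the coderived
category. The two-term resolution shows that this functor is fully
faithful. It is therefore an equivalence.

\subsection{{}}
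From this observation we deduce all forms of Positselski's Koszul
triality. For any CDG-coalgebra $C$ over a field there are triangulated
equivalences
$$
 \sD^\co(C\comodl)\ \simeq\ \sD^\abs(B\modl)\ \simeq\ \sD^\ctr(C\contra),
$$
and their composition is the comodule-contramodule correspondence.
Suppose that $C$ is conilpotent and $\tau$ is a twisting cochain from
$C$ to a DG-algebra~$A$, vanishing on the coaugmentation. Then the
duality functors give such equivalences with the ordinary derived
category $\sD(A\modl)$ in the middle if and only if $\tau$ is acyclic.
This applies in particular to the bar construction of~$A$.

These are Theorems 5.2, 6.3, 6.4, 6.5, and~6.7 of~\cite{P}. We prove
them under their original hypotheses. From~\cite{P} we take only the
constructions of the categories and functors in the statements.

\subsection{{}}
The proof in~\cite{P} examines the unit and the counit for the bar
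construction, then for the cobar construction, and then dualizes these
four arguments for contramodules. It uses the bar resolution with a
convergence theorem for filtered complexes, and the curved cobar
resolution. It also uses a structure theorem for CDG-modules over rings
of finite homological dimension, and change of rings by means of
homotopy projective, flat, and injective resolutions.

None of these tools appears below. We compute one counit and, for the
bar construction, the unit at the single object~$k$. Duality for
contramodules follows formally from duality for comodules. We do need
the existence of cofree and free resolutions, which is required even to
define the comodule-contramodule correspondence. The shape of these
resolutions plays no role.

\subsection{{}}
The conilpotent duality goes back to Lef\`evre-Hasegawa~\cite{Lef}
(see also~\cite{Kel}), who defined weak equivalences of comodules
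through the duality functor. The intrinsic and curved versions are due
to Positselski~\cite{P}; the survey~\cite{Psurv} adds details to the
same proofs. Guan and Lazarev~\cite{GL} prove a different duality, for
the extended bar construction, by checking one adjunction morphism and
deducing the other. In their setting the weak equivalences of modules
are transferred along the duality functor.

The ingredients of our argument are known, and what we offer as new is
the way the theorem is deduced from them. Differentials on free objects
are commonly described by Maurer--Cartan elements, as in~\cite{GL}. The
identification of $\mathrm A_\infty$-modules with modules over an
enveloping DG-algebra is standard (see, e.g., \cite{BCLP}). For
conilpotent~$C$, our Proposition~\ref{cofree} is stated
in~\cite[7.3]{P}, where it serves to draw consequences from the duality
after the latter has been proved. Subsections \ref{resolutions}
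and~\ref{correspondence} reproduce the arguments
of~\cite[3.5, 3.7, 3.8, 5.2]{P}, so that nothing is left to citation.
The contractions in \ref{counit} and~\ref{bar} are variants of those
in~\cite[6.3--6.4]{P}. The invertibility trick in
Lemma~\ref{conilpotent} occurs in~\cite[Remark~7.3]{P}.

\subsection{{}}
Section~1 recalls the definitions. In Section~2 we construct
resolutions, obtain the comodule-contramodule correspondence, and reduce
triality to duality. The duality theorems are proved in Section~3.

\Section{CDG-Structures and Duality Functors}

\subsection{Modules, comodules, and contramodules} \label{objects}
Fix a field~$k$. Vector spaces are graded, unadorned $\ot$ and $\Hom$
are taken over~$k$ in the graded sense, and brackets are
supercommutators. Modules, comodules, and contramodules are left ones
unless stated otherwise. Coalgebras are nonzero, with counit~$\eps$.
We write $c\mapsto c_{(1)}\ot c_{(2)}$ for a comultiplication and
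$y\mapsto y_{(-1)}\ot y_{(0)}$ for a coaction. A \emph{contramodule}
over $C$ is a space $Q$ with an associative and unital action
$\pi\colon\Hom(C,Q)\to Q$ of the monad $\Hom(C,-)$. Sides and signs are
as in~\cite{P}.

A \emph{CDG-algebra} $B$ is a graded algebra with a derivation $d$ of
degree~$1$ and an element $h_B$ of degree~$2$ such that $d^2=[h_B,-]$
and $dh_B=0$. A \emph{CDG-coalgebra} $C$ is a graded coalgebra with a
coderivation $d$ of degree~$1$ and a functional $h_C$ of degree~$2$ such
that $h_C\circ d=0$ and
$d^2c=h_C(c_{(1)})c_{(2)}-c_{(1)}h_C(c_{(2)})$. A \emph{CDG-module},
\emph{CDG-comodule}, or \emph{CDG-contramodule} carries an operator $d$
of degree~$1$, compatible with its structure map, for which respectively
$$
 d^2x=h_Bx,\qquad d^2y=h_C(y_{(-1)})y_{(0)},\qquad
 d^2q=\pi(c\mapsto h_C(c)q).
$$
These objects form DG-categories with complexes of morphisms $\Hom_B$,
$\Hom_C$, and $\Hom^C$. Their homotopy categories are denoted by~$\Hot$.
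Kernels, cokernels, direct sums of modules and comodules, and products
of modules and contramodules are computed on the underlying spaces.

The \emph{cofree} graded comodule $C\ot V$ and the \emph{free} graded
contramodule $\Hom(C,V)$ satisfy
$$
 \Hom_C(N,\,C\ot V)\simeq\Hom(N,V),\qquad
 \Hom^C(\Hom(C,V),\,Q)\simeq\Hom(V,Q).
$$
In particular, the former is injective and the latter is projective.
\emph{Applied to CDG-objects, the words cofree, free, injective, and
projective always refer to the underlying graded object.}

The DG-functor $\Psi(N)=\Hom_C(C,N)$ from CDG-comodules to
CDG-contramodules has a left adjoint~$\Phi$, the contratensor product
with~$C$. The adjunction holds already for graded objects. We have
$\Psi(C\ot V)\simeq\Hom(C,V)$, and the isomorphisms
$$
 \Hom^C(\Hom(C,V),\Psi N)\simeq\Hom(V,\Hom_C(C,N))
 \simeq\Hom_C(C\ot V,N)
$$
give $\Phi(\Hom(C,V))\simeq C\ot V$. With these identifications the
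adjunction morphisms are identities. Thus $\Psi$ and $\Phi$ restrict to
mutually inverse equivalences between the DG-categories of cofree
CDG-comodules and free CDG-contramodules.

\subsection{Derived categories of the second kind} \label{derived}
An \emph{exact triple} is a short exact sequence of closed morphisms of
degree~$0$. The total objects of exact triples generate three
subcategories of~$\Hot$. As a thick subcategory, they generate the
\emph{absolutely acyclic} objects. As a triangulated subcategory closed
under direct sums, they generate the \emph{coacyclic} objects. With
products in place of sums, they generate the \emph{contraacyclic} ones.
The three Verdier quotients are $\sD^\abs$, $\sD^\co$, and~$\sD^\ctr$.

A total object is an iterated cone. So if one term of an exact triple
vanishes in one of these quotients, the morphism between the other two
terms (or the connecting morphism) becomes invertible there. If a
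triple splits on the underlying graded objects, its total object $T$ is
contractible, since the endomorphism complex of $T$ is then the total
complex of a short exact sequence of complexes.

We use one general fact about Verdier quotients~\cite{Ver}, together
with its dual. If no object of a triangulated subcategory has a nonzero
morphism to~$J$, then the groups of morphisms into $J$ do not change on
passing to the quotient.

\subsection{Twisting cochains} \label{twisting}
For a graded algebra~$E$, the space $\Hom(C,E)$ is an algebra under the
convolution $(fg)(c)=(-1)^{|g||c_{(1)}|}f(c_{(1)})g(c_{(2)})$. A
\emph{twisting cochain} from $C$ to a CDG-algebra $B$ is a map
$\tau\colon C\to B$ of degree~$1$ such that
\begin{equation} \label{MC}
 \tau^2(c)+d(\tau(c))+\tau(dc)+\eps(c)h_B-h_C(c)=0
 \qquad\text{for all } c\in C.
\end{equation}
It defines four DG-functors. A CDG-module $M$ gives a cofree
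CDG-comodule $RM=C\ot^\tau M$ and a free CDG-contramodule
$FM=\Hom^\tau(C,M)$. A CDG-comodule $N$ gives a free CDG-module
$LN=B\ot^\tau N$, and a CDG-contramodule $Q$ gives a cofree CDG-module
$GQ=\Hom^\tau(B,Q)$. The superscript $\tau$ means that the usual
differential of the tensor product or of $\Hom$ is increased by the
following operator:
\begin{align*}
 &\text{on }RM: & c\ot x&\longmapsto
   (-1)^{|c_{(1)}|}c_{(1)}\ot\tau(c_{(2)})x,\\
 &\text{on }LN: & b\ot y&\longmapsto
   -(-1)^{|b|}\,b\tau(y_{(-1)})\ot y_{(0)},\\
 &\text{on }FM: & f&\longmapsto
   \bigl(c\mapsto(-1)^{|f||c_{(1)}|}\tau(c_{(1)})f(c_{(2)})\bigr),\\
 &\text{on }GQ: & g&\longmapsto
   \bigl(b\mapsto\pi(c\mapsto(-1)^{|g|+1+|c||b|}g(\tau(c)b))\bigr).
\end{align*}

The functor $L$ is left adjoint to~$R$. Indeed, both $\Hom_B(LN,M)$ and
$\Hom_C(N,RM)$ are the space $\Hom(N,M)$, with the usual differential of
an element $f$ increased by
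\begin{equation} \label{adjoint}
 y\longmapsto(-1)^{|f||y_{(-1)}|}\tau(y_{(-1)})f(y_{(0)}).
\end{equation}
The unit and the counit are
$$
 \eta_N(y)=y_{(-1)}\ot1\ot y_{(0)},\qquad
 \kappa_M(b\ot c\ot x)=\eps(c)\,bx.
$$
Likewise $F$ is left adjoint to~$G$. Both $\Hom^C(FM,Q)$ and
$\Hom_B(M,GQ)$ are $\Hom(M,Q)$, the extra term being
$x\mapsto-(-1)^{|f|}\pi(c\mapsto(-1)^{|c||x|}f(\tau(c)x))$.

\begin{lem}
\textup{(a)} There are natural closed isomorphisms $\Psi RM\simeq FM$
and $\Phi FM\simeq RM$. In particular, $RM$ is contractible if and only
if $FM$ is. \par
\textup{(b)} The functors $L$ and $R$ send coacyclic objects to
contractible ones. The functors $F$ and $G$ send contraacyclic objects
to contractible ones.
\end{lem}

\begin{proof}
Part~(a): formula~\eqref{adjoint} with $C$ in place of $N$ identifies
the differential of $\Psi RM$ with that of~$FM$. The second isomorphism
follows because $RM$ is cofree.

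Part~(b): an exact triple splits over~$k$, so each of the four functors
takes it to a triple that splits on the underlying graded objects.
Moreover, $L$ and $R$ preserve direct sums, while $F$ and $G$ preserve
products.
\end{proof}

\subsection{Cobar and bar constructions} \label{cobar}
Choose $w\in C^0$ with $\eps(w)=1$, and put $C_+=\ker\eps$. The
\emph{cobar construction} $B=\Cb_w(C)$ is the free graded algebra
on~$C_+[-1]$. Let $\tau_w\colon C\to B$ kill $w$ and identify $C_+$ with
the space of generators. The CDG-structure of $B$ is the one that makes
$\tau_w$ a twisting cochain: equation~\eqref{MC} prescribes $d$ on the
generators when $c\in C_+$, and prescribes $h_B$ when $c=w$.

\begin{lem}
Let $\sigma\colon C\to E$ be a twisting cochain with values in a
CDG-algebra, such that $\sigma(w)=0$. Then the homomorphism of graded
algebras $\rho\colon\Cb_w(C)\to E$ defined by $\rho\tau_w=\sigma$
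commutes with the differentials and preserves the curvature.
\end{lem}

\begin{proof}
Apply $\rho$ to equation~\eqref{MC} for~$\tau_w$, and subtract
equation~\eqref{MC} for~$\sigma$. This gives
$(\rho d-d\rho)(\tau_w(c))=\eps(c)(h_E-\rho(h_B))$. Taking $c=w$ we get
$\rho(h_B)=h_E$. Then $\rho d=d\rho$ on the generators, and hence
everywhere.
\end{proof}

The CDG-coalgebra $C$ is \emph{conilpotent} if $w$ can be chosen so that
$w_{(1)}\ot w_{(2)}=w\ot w$, \ $dw=0$, \ $h_C(w)=0$, and every element
of $C$ has zero image under $C\to C^{\ot n}\to(C/kw)^{\ot n}$ for
large~$n$. In the conilpotent case $w$ always denotes this element.
Then $\Cb_w(C)$ is a DG-algebra, and $k\simeq kw$ is a CDG-comodule. A
twisting cochain $\tau$ from $C$ to a DG-algebra $A$ with $\tau(w)=0$ is
\emph{acyclic} if the morphism $\Cb_w(C)\to A$ given by the Lemma is a
quasi-isomorphism.

Let $A$ be a nonzero DG-algebra and $v\colon A\to k$ a linear map of
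degree~$0$ with $v(1)=1$. The \emph{bar construction} $\Br_v(A)$ is the
tensor coalgebra on $(\ker v)[1]$. It is spanned by the words
$[a_1|\dotsb|a_n]$ with $a_i\in\ker v$, and its comultiplication is
deconcatenation. Put $\tau_v[a]=-a$, and let $\tau_v$ vanish on words of
all other lengths. The CDG-structure of $\Br_v(A)$ is the one that makes
$\tau_v$ a twisting cochain. It is conilpotent, with $w$ the empty word.

\Section{Comodule-Contramodule Correspondence}

\subsection{Cofree and free resolutions} \label{resolutions}
Let $C$ be any CDG-coalgebra.

\begin{lem}
\textup{(a)} Every CDG-comodule $N$ has a closed morphism with coacyclic
cone to a cofree CDG-comodule. \par
\textup{(b)} Every CDG-contramodule $Q$ receives a closed morphism with
contraacyclic cone from a free CDG-contramodule.
\end{lem}

\begin{proof}
Part~(a): for the twisting cochain~$\tau_w$, the unit $N\to RLN$ embeds
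$N$ in a cofree CDG-comodule. Repeating this with the cokernel, we get
an exact sequence $0\to N\to J^0\to J^1\to\dotsb$ of closed morphisms
with all $J^n$ cofree. The direct sum totalization $J$ of $J^\bullet$ is
cofree.

Put $Z^n=\ker(J^n\to J^{n+1})$. The cone $X$ of $N\to J$ is the union of
the total objects $X_n$ of the truncations
$N\to J^0\to\dotsb\to J^{n-1}\to Z^n$. Up to shift, $X_0$ and all
$X_n/X_{n-1}$ are cones of isomorphisms. So every $X_n$ is coacyclic,
and the telescope triple
$0\to\bigoplus X_n\to\bigoplus X_n\to X\to0$ shows that $X$ is
coacyclic.

Part~(b): the counit $FGQ\to Q$ sends $f$ to $\pi(c\mapsto f(c)(1))$, so
it is surjective. We get an exact sequence
$\dotsb\to P_1\to P_0\to Q\to0$ with all $P_n$ free. The product
totalization $P$ of $P_\bullet$ is free, as $\Hom(C,-)$ preserves
products.

Put $Z_n=\coker(P_{n+1}\to P_n)$. The cone $Y$ of $P\to Q$ is the
inverse limit of the total objects $Y_n$ of
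$Z_n\to P_{n-1}\to\dotsb\to P_0\to Q$. The object $Y_0$ is contractible,
and the maps $Y_n\to Y_{n-1}$ are surjective with contractible kernels.
So every $Y_n$ is contraacyclic. By surjectivity of the transition maps,
the triple $0\to Y\to\prod Y_n\to\prod Y_n\to0$ is exact. Hence $Y$ is
contraacyclic.
\end{proof}

\subsection{The correspondence} \label{correspondence}
Part~(a) of the next theorem allows one to define $\mathbb R\Psi$ by
applying $\Psi$ to injective CDG-comodules, and $\mathbb L\Phi$ by
applying $\Phi$ to projective CDG-contramodules.

\begin{thm}
\textup{(a)} The homotopy categories of cofree and of injective
CDG-comodules are both equivalent to $\sD^\co(C\comodl)$ under the
localization functor. The same holds for free and projective
CDG-contramodules and $\sD^\ctr(C\contra)$. \par
\textup{(b)} The functors $\mathbb R\Psi$ and $\mathbb L\Phi$ are
mutually inverse equivalences between $\sD^\co(C\comodl)$ and
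$\sD^\ctr(C\contra)$.
\end{thm}

\begin{proof}
For injective~$J$, the functor $\Hom_C(-,J)$ preserves exact triples and
takes direct sums to products. So it sends coacyclic objects to acyclic
complexes. By~\ref{derived}, localization is fully faithful on
injective CDG-comodules. By Lemma~\ref{resolutions}, it is essentially
surjective already on cofree ones. For contramodules, use
$\Hom^C(P,-)$ with $P$ projective. This proves~(a). Part~(b) follows,
since $\Psi$ and $\Phi$ are mutually inverse on cofree and free objects
by~\ref{objects}.
\end{proof}

\subsection{From duality to triality} \label{triality}
Let $\tau\colon C\to B$ be any twisting cochain. Let
$\sK\subset\Hot(B\modl)$ be a triangulated subcategory whose objects $R$
sends to contractible ones, and put $\sD=\Hot(B\modl)/\sK$.

\begin{prop}
The four functors of~\textup{\ref{twisting}} induce adjoint pairs
$$
 L\colon\sD^\co(C\comodl)\rightleftarrows\sD\,:\!R,\qquad
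 F\colon\sD\rightleftarrows\sD^\ctr(C\contra)\,:\!G,
$$
with $\mathbb R\Psi\circ R\simeq F$ and $\mathbb L\Phi\circ F\simeq R$.
If one pair consists of mutually inverse equivalences, so does the
other.
\end{prop}

\begin{proof}
By Lemma~\ref{twisting}, all four functors descend to the quotients.
The units and counits descend with them. Since $RM$ is cofree,
$\mathbb R\Psi(RM)\simeq\Psi RM\simeq FM$, and likewise
$\mathbb L\Phi(FM)\simeq RM$. By Theorem~\ref{correspondence}, $R$ is an
equivalence if and only if $F$ is. An adjoint of an equivalence is its
inverse.
\end{proof}

\Section{Koszul Duality}

\subsection{Differentials on cofree comodules} \label{cofree}
For a graded space $V$ and $f\in\Hom(C,\End V)$, put
$$
 \widehat f(c\ot x)=(-1)^{|f||c_{(1)}|}c_{(1)}\ot f(c_{(2)})x.
$$
By cofreeness and coassociativity, $f\mapsto\widehat f$ is an
isomorphism from the convolution algebra $\Hom(C,\End V)$ to the algebra
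of comodule endomorphisms of $C\ot V$. Put $D_0=d\ot\id_V$, and let $H$
be the operator $y\mapsto h_C(y_{(-1)})y_{(0)}$ on $C\ot V$. The
coderivation rule and the formula for $d^2$ on $C$ give
\begin{equation} \label{hat}
 [D_0,\widehat f\,]=-(-1)^{|f|}\,\widehat{f\circ d},\qquad
 D_0^2=H-\widehat{h_C},
\end{equation}
where $h_C$ is viewed as a map to scalar operators. For any twisting
cochain $\tau$ and any CDG-module~$M$, the differential of $RM$ is
\begin{equation} \label{RM}
 D_0+\widehat\xi,\qquad \xi=\sigma+\eps\,d_M,
\end{equation}
where $\sigma(c)\in\End M$ is the action of~$\tau(c)$, and $\eps\,d_M$
denotes the map $c\mapsto\eps(c)d_M$.

\begin{prop}
Let $B=\Cb_w(C)$ and $\tau=\tau_w$. Every cofree CDG-comodule over $C$
is isomorphic to $RM$ for some CDG-module $M$ over~$B$.
\end{prop}

\begin{proof}
Let the comodule be $C\ot V$ with differential~$D$. Both $D$ and $D_0$
are coderivations over the differential of~$C$. So $D-D_0$ is a comodule
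endomorphism, say~$\widehat\xi$. By~\eqref{hat}, the condition $D^2=H$
reads $\xi^2+\xi\circ d-h_C=0$.

Put $d_V=\xi(w)$ and $\sigma=\xi-\eps\,d_V$, so that $\sigma(w)=0$. As
$\eps\circ d=0$, the equation becomes
$$
 \sigma^2(c)+[d_V,\sigma(c)]+\sigma(dc)+\eps(c)d_V^2-h_C(c)=0.
$$
This says that $\sigma$ is a twisting cochain with values in the
CDG-algebra $(\End V,\,[d_V,-],\,d_V^2)$. Lemma~\ref{cobar} provides a
homomorphism $\rho\colon B\to\End V$ with
$$
 \rho\tau_w=\sigma,\qquad \rho(db)=[d_V,\rho(b)],\qquad
 \rho(h_B)=d_V^2.
$$
The last two identities make $M=(V,d_V)$ a CDG-module over~$B$.
By~\eqref{RM}, the differential of $RM$ is~$D$.
\end{proof}

\subsection{The counit} \label{counit}
The following criterion will be used here and in~\ref{bar}.

\begin{lem}
Let $Z$ be a CDG-module or a CDG-comodule, and let $S$ be a subobject of
its underlying graded module or comodule. If the map
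$\bar d\colon S\to Z/S$ induced by the differential is bijective, then
$Z$ is contractible.
\end{lem}

\begin{proof}
By the Leibniz rule or its dual, $\bar d$ is a graded (co)module
morphism of degree~$1$. Hence the composition $t\colon Z\to Z/S\to
S\to Z$, with $\bar d^{\,-1}$ in the middle, is a morphism of
degree~$-1$. As a vector space $Z=S\oplus dS$, and for $s\in S$ we have
$ts=0$ and $tds=s$. Also $d^2S\subset S$, since $d^2$ is the action of
the curvature. So $dt+td$ is the identity on both summands.
\end{proof}

\begin{prop}
Let $B=\Cb_w(C)$ and $\tau=\tau_w$. For every CDG-module~$M$, the counit
$\kappa_M\colon LRM\to M$ is surjective with contractible kernel.
\end{prop}

\begin{proof}
The counit is the composition of the surjection
$p=\id\ot\,\eps\ot\id\colon B\ot C\ot M\to B\ot M$ with the action map
$\mu\colon B\ot M\to M$. Put $Z=\ker\kappa_M$ and
$S=\ker p=B\ot C_+\ot M$. Then
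$$
 Z/S\simeq\ker\mu\simeq(B/k)\ot M,
$$
the second isomorphism coming from $B\ot M=(1\ot M)\oplus\ker\mu$. For
$c\in C_+$, the untwisted terms of $d(b\ot c\ot x)$ are killed by~$p$,
and the two twisting terms give
$$
 pd(b\ot c\ot x)=(-1)^{|b|}\bigl(b\ot\tau(c)x-b\tau(c)\ot x\bigr).
$$
Since $B$ is free on $\tau(C_+)$, the second summand alone defines an
isomorphism $S\to(B/k)\ot M$. The first summand involves words shorter
by one letter. So $\bar d$ is triangular with respect to word length,
with invertible diagonal part, and is therefore bijective. Now apply the
Lemma.
\end{proof}

\subsection{Duality for an arbitrary CDG-coalgebra} \label{general}
Let $C$ be a CDG-coalgebra, $B=\Cb_w(C)$, and $\tau=\tau_w$.

\begin{thm}
\textup{(a)} For a CDG-module $M$ over $B$, each of the properties of
being absolutely acyclic, coacyclic, and contraacyclic is equivalent to
the contractibility of $C\ot^\tau M$. Thus
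$\sD^\abs(B\modl)=\sD^\co(B\modl)=\sD^\ctr(B\modl)$. \par
\textup{(b)} The functors $C\ot^\tau-$ and $B\ot^\tau-$ induce mutually
inverse triangulated equivalences between this category and
$\sD^\co(C\comodl)$. \par
\textup{(c)} The functors $\Hom^\tau(C,-)$ and $\Hom^\tau(B,-)$ induce
mutually inverse triangulated equivalences between this category and
$\sD^\ctr(C\contra)$. \par
\textup{(d)} The equivalences in \textup{(b)} and \textup{(c)} form a
commutative triangle with $\mathbb R\Psi$ and $\mathbb L\Phi$.
\end{thm}

\begin{proof}
Part~(a): the modules $M$ with $RM$ contractible form a thick
subcategory~$\sK$. By Lemma~\ref{twisting}, it contains all three
classes. Conversely, let $M\in\sK$. In the exact triple
$0\to\ker\kappa_M\to LRM\to M\to0$ the first two terms are contractible,
by Proposition~\ref{counit} and by assumption. So $M$ is homotopy
equivalent to the total object of this triple, and belongs to all three
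classes.

Now Proposition~\ref{triality} applies to~$\sK$, and it remains to show
that $R\colon\sD^\abs(B\modl)\to\sD^\co(C\comodl)$ is an equivalence.
It is fully faithful, because the counit is invertible by
Proposition~\ref{counit}. It is essentially surjective by
Lemma~\ref{resolutions}(a) and Proposition~\ref{cofree}.
\end{proof}

\subsection{Duality for a conilpotent CDG-coalgebra} \label{conilpotent}
Let $C$ be conilpotent, $A$ a DG-algebra, and $\tau\colon C\to A$ a
twisting cochain with $\tau(w)=0$. Write $\sD(A\modl)$ for the quotient
of $\Hot(A\modl)$ by the acyclic DG-modules.

\begin{lem}
If a DG-module $M$ over $A$ is acyclic, then $C\ot^\tau M$ is
contractible.
\end{lem}

\begin{proof}
Choose a $k$-linear contracting homotopy $s$ of~$M$, and put
$t=\widehat{\eps s}$. Let $D$ be the differential of $C\ot^\tau M$. By
\eqref{hat} and~\eqref{RM},
$$
 [D,t]=\id+\widehat\nu,\qquad\nu=[\sigma,\eps s],
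$$
the last bracket being taken in the convolution algebra. Since
$\sigma(w)=0$, we have $\nu(w)=0$. By conilpotency, the series
$\sum_{n\ge0}(-\nu)^n$ is finite on each element of~$C$. So $[D,t]$ is a
closed automorphism homotopic to zero, and the identity is homotopic to
zero as well.
\end{proof}

\begin{thm}
\textup{(a)} The functors of~\textup{\ref{twisting}} induce adjoint
pairs
\begin{gather*}
 A\ot^\tau-\colon\ \sD^\co(C\comodl)\rightleftarrows\sD(A\modl)\
   :\!C\ot^\tau-,\\
 \Hom^\tau(C,-)\colon\ \sD(A\modl)\rightleftarrows\sD^\ctr(C\contra)\
   :\!\Hom^\tau(A,-).
\end{gather*}
\par\textup{(b)} The following conditions are equivalent:
\begin{itemize}
\item[(i)] the twisting cochain $\tau$ is acyclic;
\item[(ii)] the first pair consists of mutually inverse equivalences;
\item[(iii)] the second pair consists of mutually inverse equivalences;
\item[(iv)] the unit $\eta_k\colon k\to C\ot^\tau A$ is invertible in
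$\sD^\co(C\comodl)$.
\end{itemize}
\par\textup{(c)} Under these conditions, the two equivalences form a
commutative triangle with $\mathbb R\Psi$ and $\mathbb L\Phi$.
\end{thm}

\begin{proof}
By the Lemma, Proposition~\ref{triality} applies to the subcategory of
acyclic DG-modules. This gives (a), (c), and the equivalence of (ii)
and~(iii).

Put $B=\Cb_w(C)$, and mark the functors and adjunction morphisms of
$\tau_w$ with the index~$0$. Absolutely acyclic DG-modules over $B$ are
acyclic. The converse holds by the Lemma for $\tau_w$ and
Theorem~\ref{general}(a). So $\sD(B\modl)=\sD^\abs(B\modl)$, and by
Theorem~\ref{general}(b), $L_0$ and $R_0$ are mutually inverse
equivalences between $\sD^\co(C\comodl)$ and $\sD(B\modl)$.

Let $\varphi\colon B\to A$ be the morphism corresponding to~$\tau$, and
use it to regard $A$-modules as $B$-modules. Then $RM=R_0M$ and
$LN=A\ot_BL_0N$. The closed morphisms
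$\varphi_N=\varphi\ot\id\colon L_0N\to LN$ satisfy
$$
 \eta_N=R_0(\varphi_N)\circ\eta_{0,N},\qquad
 \kappa_{0,M}=\kappa_M\circ\varphi_{RM}.
$$
Hence $\eta_N$ is invertible if and only if $\varphi_N$ is a
quasi-isomorphism, and $\kappa_M$ is invertible if and only if
$\varphi_{RM}$ is a quasi-isomorphism. Since $\varphi_k=\varphi$,
conditions (i) and (iv) are equivalent. Clearly (ii) implies~(iv).

Finally, assume~(i). We have to show that every $\varphi_N$ is a
quasi-isomorphism. The cone $X$ of $\varphi$ is an acyclic right
DG-module over~$B$, so $X^*=\Hom(X,k)$ is an acyclic left one. The cone
of $\varphi_N$ is $X\ot_BL_0N$, and its dual complex is
$$
 \Hom_B(L_0N,X^*)\simeq\Hom_C(N,R_0X^*).
$$
This complex is acyclic, because $R_0X^*$ is contractible by the Lemma.
So (ii) holds.
\end{proof}

\subsection{Duality for the bar construction} \label{bar}
Let $A$ be a nonzero DG-algebra, $C=\Br_v(A)$, and $\tau=\tau_v$.

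\begin{thm}
The twisting cochain $\tau$ is acyclic. Consequently, the duality
functors give equivalences
$$
 \sD^\co(C\comodl)\simeq\sD(A\modl)\simeq\sD^\ctr(C\contra),
$$
which form a commutative triangle with $\mathbb R\Psi$ and
$\mathbb L\Phi$.
\end{thm}

\begin{proof}
We check condition~(iv) of Theorem~\ref{conilpotent}. The unit $\eta_k$
is injective, with image spanned by $w\ot1$. Let $Z$ be its cokernel,
and let $S\subset Z$ be the image of the graded subcomodule $C\ot1$.
Then $S\simeq C/kw$ and $Z/S\simeq C\ot(A/k)$. Modulo~$S$, only the
twisting term of the differential survives, so
$$
 \bar d([a_1|\dotsb|a_n]\ot1)=\pm[a_1|\dotsb|a_{n-1}]\ot a_n
 \qquad(n\ge1).
$$
As $\ker v\simeq A/k$, this map is bijective. By Lemma~\ref{counit}, $Z$
is contractible. Hence $\eta_k$ is invertible in $\sD^\co(C\comodl)$.
\end{proof}

\begin{rem}
Theorem~\ref{general} contains \cite[Theorem~6.7]{P}.
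Theorem~\ref{conilpotent} contains \cite[Theorem~6.5]{P}, and its case
$\tau=\tau_w$ is \cite[Theorem~6.4]{P}. Theorem~\ref{bar} contains
\cite[Theorem~6.3]{P}. The quasi-isomorphism $\Cb_w(\Br_v(A))\to A$ is
an output of the last proof and was not assumed anywhere. No argument
used a bound on degrees, so everything applies equally to
$\mathbb Z/2$-gradings.
\end{rem}

\bigskip
\end{document}
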